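\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{assumption}[lem]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\om}{\Omega}
\newcommand{\ob}{\overline{\Omega}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\uh}{\hat u}
\newcommand{\se}{\sigma^\ep}
\newcommand{\CC}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\Pe}{(P^\ep)}
\DeclareMathOperator{\dist}{dist}

\title{Propagating fronts in a degenerate Fisher-KPP equation with
advection: arbitrary data, arbitrary times and optimal rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
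We study the sharp interface limit of the porous medium Fisher-KPP equation
with a drift, in a smooth bounded domain. For every exponent $m>1$ and every
bounded nonnegative initial datum, the transition layers have thickness
$O(\ep)$ from their generation onwards, even after the front has become
singular or has met the boundary. Apart from the generation time, the front
is located with an error $O(\ep)$ while it is smooth, $O(\ep|\ln\ep|)$
through interior singularities, and $O(\ep^{2/3})$ in general. Examples show
that the last two rates are optimal. This extends a theorem of Alfaro and
Logak, which concerns $m\ge2$, convex initial supports and smooth fronts.
\end{abstract}

\section{Introduction}

This paper deals with the limit $\ep\to0$ of the solution $u=u^\ep$ of
\[
\Pe\quad\begin{cases}
u_t=\ep\Delta(u^m)-\n\cdot(u\n v^\ep)+\ep^{-1}f(u)
 &\text{in }(0,\infty)\times\om,\\
\partial_\nu(u^m)=0&\text{on }(0,\infty)\times\partial\om,\\
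u(0,\cdot)=u_0&\text{in }\om,
\end{cases}
\]
where $f(u)=u(1-u)$ and $m>1$. The open set $\om\subset\R^N$, $N\ge2$, is
smooth, bounded and connected, with outer unit normal $\nu$.

\begin{assumption}[Initial data]
The function $u_0\in L^\infty(\om)$ is nonnegative and not a.e.\ zero. We
write $S\subset\ob$ for its essential support, and
$M:=\max(2,\|u_0\|_\infty)$.
\end{assumption}

\begin{assumption}[Drift]
As in \cite{AL}, $v^\ep=v+\ep v_1^\ep$, where $v$ and $v_1^\ep$ are smooth on
$[0,\infty)\times\ob$, the family $(v_1^\ep)$ is bounded in
$C^{1,2}([0,T]\times\ob)$ for each $T$, and $\partial_\nu v^\ep=0$ on
$\partial\om$.
\end{assumption}

\begin{rem}
We extend $v$ and $v_1^\ep$ to $x\in\R^N$, with support in a fixed ball, and
put $b=\n v$, $b^\ep=\n v^\ep$. Once $T$ is given, $L\ge1$ is a bound for
$|Db|$ and $|Db^\ep|$ up to time $T+1$. Both fields are tangent to
$\partial\om$, so their flows preserve $\om$ and $\partial\om$. The letters
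$C,c$ denote positive constants independent of $\ep$, and $\ep$ is always
taken small after the constants have been fixed.
\end{rem}

\noindent{\bf Motivation and background.}
Problem $\Pe$ describes a population that grows logistically, disperses to
avoid crowding \cite{GM}, and climbs the gradient of a chemical signal. The
equation $u_t=(u^m)_{xx}+f(u)$ has a slowest travelling wave, of speed
$c^*>0$, which vanishes on a half-line \cite{ARR}. One therefore expects an
invaded region whose boundary $\Gamma_t$ has outer normal velocity
\begin{equation}\label{law}
V_n=c^*+b\cdot n .
\end{equation}

\noindent{\bf Formal asymptotic analysis.}
The following heuristics explain the results. A small value of $u$ becomes of
order one at an exponential rate, on the time scale $\ep$. Hence, near a point
that has not yet been invaded, $u$ must have been exponentially small in the
past. So small a solution moves its support only by $O(\ep)$. This bounds the
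thickness of the layer without any reference to its shape.

The position of the layer does depend on its shape, because curvature corrects
\eqref{law} at order $\ep$. The curvature of a closing hole has a
logarithmically divergent time integral, which produces an error
$\ep|\ln\ep|$. A front that creeps around an obstacle behaves differently. If
its radius of curvature at the obstacle is $h$, then curvature slows it by
$\ep/h$, while the detour made by its centre of curvature costs $h^2$. The two
effects balance when $h=\ep^{1/3}$, and the delay is $\ep^{2/3}$.

\medskip\noindent{\bf Plan.}
The theorems are stated in Section \ref{s:res}, and Section \ref{s:comp}
collects standard tools. Section \ref{s:gen} treats the generation and the
thickness of the layers. Section \ref{s:front} constructs barriers from the
travelling wave. They are used in Section \ref{s:proof} to locate the front,
and in Section \ref{s:opt} to prove optimality.

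\section{Results and comments}\label{s:res}

Dkhil \cite{Dk} derived \eqref{law} for data that already have the shape of a
front. Hilhorst, Kersner, Logak and Mimura \cite{HKLM} treated data with
convex support when there is no drift, and obtained layers of thickness
$O(\ep|\ln\ep|)$. Alfaro and Logak \cite[Theorem 2.2]{AL} allowed a drift and
reached $O(\ep)$. They assume that $m\ge2$, that $S\subset\om$ is smooth and
convex, that $u_0$ has a nonzero slope on $\partial S$, and that the solution
of \eqref{law} stays smooth and away from $\partial\om$. Convexity is not
needed in \cite{AH}, but there the reaction is bistable. For the Fisher-KPP
reaction in $\R^N$ without drift, Du, Quir\'os and Zhou \cite{DQZ} located the
free boundary for large times up to a bounded error. In our scaling, their
initial support has diameter $O(\ep)$.

Let $\Phi_t$ be the flow of $b$, with $\Phi_0=\mathrm{Id}$. We follow the
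solution along this flow:
\[
\uh(t,y):=u^\ep(t,\Phi_t(y)),\qquad y\in\ob .
\]
The time needed to generate the layers is measured by
\[
\se:=\inf_{\ep\le r\le1}\Big(r+\ep\ln^+\frac1{\mathfrak m(r)}\Big),\qquad
\mathfrak m(r):=\min_{y\in S}\ r^{-N}\!\!\int_{B(y,r)\cap\om}u_0>0 .
\]
For every datum, $\ep\le\se\to0$. If $\mathfrak m(r)$ is bounded below by a
power of $r$, as it is for the data of \cite{AL}, then $\se=O(\ep|\ln\ep|)$.

\begin{thm}[Generation and thickness of the layers]\label{th:thick}
Let $\eta\in(0,1/2)$ and $T>0$. There are $\CC,\ep_0>0$, depending on $u_0$
only through $M$, such that for $\ep<\ep_0$ and $\CC\se\le t\le T$:
\begin{itemize}
\item[(i)] $0\le u^\ep(t,\cdot)\le1+\eta$;
\item[(ii)] if $\uh(s,y)>0$ for some $s\in(0,t-\CC\ep]$, then
$\uh(t,y)\ge1-\eta$;
\item[(iii)] $u^\ep(t,x)=0$ whenever
$\dist(x,\{u^\ep(t,\cdot)\ge1-\eta\})\ge\CC\ep$.
\end{itemize}
If the first and second space derivatives of $v$ and $v_1^\ep$ are bounded
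uniformly in $t\ge0$ and $\ep$, one can take $T=\infty$, provided that
$\CC\se\le1$.
\end{thm}

Thus the whole passage from $0$ to $1-\eta$ takes a time $O(\ep)$ and a
distance $O(\ep)$. Property (iii) is a bounded width property in the sense of
\cite{Z}, here extending down to the free boundary.

\medskip\noindent{\bf The limit problem for all times.}
We continue \eqref{law} by Huygens' principle. Let $R_t$ be the set of
endpoints of Lipschitz curves $\gamma:[0,t]\to\ob$ with $\gamma(0)\in S$ and
\begin{equation}\label{control}
|\dot\gamma(s)-b(s,\gamma(s))|\le c^*\quad\text{a.e.}
\end{equation}
The arrival time is $\tau(y):=\inf\{t\ge0:\Phi_t(y)\in R_t\}\in[0,\infty]$, so
that $R_t=\Phi_t(\{\tau\le t\})$.

\begin{thm}[Motion of the layers]\label{th:motion}
Let $\eta\in(0,1/2)$ and $T>0$. There is $\CC>0$ such that, for small $\ep$,
$0<t\le T$ and $y\in\ob$,
\begin{align}
\uh(t,y)&=0&&\text{if }\ t\le\tau(y)-\CC r^\ep,\label{out}\\
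|\uh(t,y)-1|&\le\eta&&\text{if }\ t\ge\tau(y)+\CC(r^\ep+\se),\label{in}
\end{align}
where
\begin{itemize}
\item[(i)] $r^\ep=\ep^{2/3}$ in all cases;
\item[(ii)] $r^\ep=\ep|\ln\ep|$ if $R_T\cap\partial\om=\emptyset$.
\end{itemize}
\end{thm}

\begin{cor}[Convergence]
As $\ep\to0$, $\uh$ tends to $1$ locally uniformly in $\{t>\tau(y)\}$, and to
$0$ locally uniformly in $\{0<t<\tau(y)\}$.
\end{cor}

For smooth fronts the generation time can be identified, and the error drops
to $O(\ep)$. Let $\om_0\Subset\om$ be a smooth open set, not necessarily
convex or connected. Suppose that for some $k>0$
\begin{equation}\label{power}
c\,\dist(x,\R^N\setminus\om_0)^k\le u_0(x)\le C\dist(x,\R^N\setminus\om_0)^k,
\qquad\text{and put }\ t^\ep:=k\ep|\ln\ep| .
\end{equation}
Suppose that the solution of \eqref{law} issued from $\partial\om_0$ is smooth
and stays in $\om$ on $[0,T]$. Let $\partial\om^\ep_t$, $t^\ep\le t\le T$, be
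the solution with $\om^\ep_{t^\ep}=\Phi_{t^\ep}(\om_0)$. The characteristics
depend smoothly on their starting data, so for small $\ep$ this solution is
smooth and away from $\partial\om$, uniformly in $\ep$. Let $d^\ep(t,\cdot)$
be the signed distance to $\partial\om_t^\ep$, negative in $\om^\ep_t$.

\begin{thm}[Smooth fronts]\label{th:smooth}
In this setting, for $\eta\in(0,1/2)$ there is $\CC>0$ such that, for small
$\ep$ and $t^\ep\le t\le T$, we have $u^\ep\le1+\eta$ and
\[
u^\ep\ge1-\eta\ \text{ where }d^\ep\le-\CC\ep,\qquad
u^\ep=0\ \text{ where }d^\ep\ge\CC\ep .
\]
\end{thm}

The case $m\ge2$, $k=1$, $\om_0$ convex is the theorem of \cite{AL}. Note that
our front starts at time $t^\ep$. The statement in \cite{AL} starts it at time
$0$, but the proof there compares it with $u^\ep(t+t^\ep,\cdot)$. This shift
cannot be omitted at precision $O(\ep)$.

\begin{thm}[Optimality]\label{th:opt}
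Let $v^\ep\equiv0$, $m>1$, $N\ge2$, and write $x=(x',x_N)$. In each of the
following cases the conclusion holds for some $c>0$ and all small $\ep$.
\begin{itemize}
\item[(i)] Let $\om=B(0,4)$, $\om_0=\{1<|x|<2\}$ and
$u_0=\dist(\cdot,\partial\om_0)^k\mathbf 1_{\om_0}$, with $k\ge0$. Then
$u^\ep(t,0)\ge1/4$ at $t=\tau(0)+(k-c)\ep|\ln\ep|$.
\item[(ii)] Let $\om=B(e_N,3)\setminus\overline B(0,1)$ and
$u_0=\mathbf 1_{\{|x'|<1,\,x_N<0\}}$, and let $|y'|=y_N=1/\sqrt2$. Then
$u^\ep(t,y)=0$ at some time $t\ge\tau(y)+c\,\ep^{2/3}$.
\end{itemize}
\end{thm}

By (i) with $k=0$, the rate in Theorem \ref{th:motion} (ii) is optimal. By (i)
with $k>0$, Theorem \ref{th:smooth} does not hold uniformly up to the first
singular time. In (ii) we have $\mathfrak m(r)\ge cr$, hence
$\se=O(\ep|\ln\ep|)$, so the rate in Theorem \ref{th:motion} (i) is optimal.
That example concerns \eqref{in}. We do not know whether \eqref{out} alone
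always holds with $r^\ep=\ep|\ln\ep|$.

Both rates have relatives elsewhere. The rate $\ep|\ln\ep|$ is optimal in the
vanishing viscosity limit for uniformly convex Hamiltonians \cite{CD,CG}. With
Neumann conditions, rates $\sqrt\ep$ and improvements in convex domains are
given in \cite{PS,Go}. The scale $\ep^{2/3}$ corresponds to the factor
$\exp(-Ct^{-1/3})$ in the heat kernel along a concave boundary \cite{Hs}. Our
barrier for Theorem \ref{th:opt} (ii) imitates a spiral wave pinned to a disc
\cite{TK}.

\section{Comparison principle, well-posedness and regularity}\label{s:comp}

We use the weak formulation of \cite[Section 3]{AL}. A bounded function
$w\ge0$, continuous in time with values in $L^1(\om)$, is a super-solution if
\[
\Big[\int_\om w\varphi\Big]_{t_1}^{t_2}\ge\int_{t_1}^{t_2}\!\!\int_\om
\big(w\varphi_t+\ep w^m\Delta\varphi+w\,b^\ep\cdot\n\varphi
+\ep^{-1}f(w)\varphi\big)
\]
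for all $t_1<t_2$ and all nonnegative $\varphi\in C^2$ with
$\partial_\nu\varphi=0$. Sub-solutions satisfy the reverse inequality.

The following facts are standard \cite{AL,ACP,DB,V}. Problem $\Pe$ has a
unique solution, which depends continuously in $L^1$ on uniformly bounded
data. Sub- and super-solutions that are initially ordered remain so. The
solution is continuous on $(0,\infty)\times\ob$, and smooth there wherever it
is positive. If the datum is continuous, the solution is continuous up to
$t=0$. It is then, on $[0,T]\times\ob$, the uniform limit of the positive
classical solutions issued from smooth positive data that converge uniformly.
Comparison with functions of $t$ alone gives
\begin{equation}\label{bound}
0\le u\le\min\big(M,\ 1+C\ep+Me^{-t/\ep}\big).
\end{equation}

\begin{thm}[Interior regularity \cite{HZ,Bl}]\label{th:holder}
Let $0\le w\le M$, with $\n w^m\in L^2_{\rm loc}$, be a weak solution of
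$w_s=\Delta w^m-\n\cdot(wB)+G$ in $(-1,1)\times B(0,1)$, where $|B|+|G|\le K$.
Then $w$ is H\"older continuous on
$[-\frac12,\frac12]\times\overline B(0,\frac12)$, with exponent and norm
depending only on $N,m,M,K$.
\end{thm}

Let $\Pi(w):=\frac m{m-1}w^{m-1}$ be the pressure. For $P=\Pi(w)>0$, the
equation becomes $\MM P=0$, where
\[
\MM P:=\ep(P_t+b^\ep\cdot\n P)-\ep^2\big((m-1)P\Delta P+|\n P|^2\big)
-(m-1)P\,(1-w-\ep\n\cdot b^\ep).
\]

\begin{lem}[Contact points]\label{l:contact}
Let $u$ be a positive classical solution. Let $P$ be continuous, $C^2$ in $x$
and left differentiable in $t$. Suppose that $\pm(P-\Pi(u))$ has a local
minimum equal to zero at $(t,x)$, relative to $\{s\le t\}\times\ob$, and that
$\pm\partial_\nu P(t,x)\ge0$ if $x\in\partial\om$. Then $\pm\MM P(t,x)\le0$.
\end{lem}

\begin{proof}
The gradient of $\pm(P-\Pi(u))$ vanishes at $(t,x)$; on $\partial\om$ this
follows from the sign condition. Hence its Hessian is nonnegative. Its left
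time derivative is nonpositive.
\end{proof}

Looking at a first contact time and approximating the data, we obtain two
consequences for weak solutions. An initial inequality $P\le\Pi(u)$ persists
if $\MM P<0$ and $\partial_\nu P\le0$ wherever $P>0$. For positive $P$, an
initial inequality $P\ge\Pi(u)$ persists if $\MM P>0$ and
$\partial_\nu P\ge0$ wherever $P\le\Pi(M)$.

\medskip\noindent{\bf The boundary.}
Fix a smooth function $\rho$ on $\R^N$ with bounded derivatives and
$|\n\rho|\le1$, such that $\om=\{\rho>0\}$ and $\rho$ is the signed distance
near $\partial\om$. Points are pushed into $\om$ by
$\iota_\lambda(y):=y+\lambda\n\rho(y)$. There is $K_0$ such that, for small
$\lambda>0$,
\begin{equation}\label{push}
x\in\partial\om,\quad\xi\in\iota_\lambda(\ob),\quad K_0|x-\xi|^2\le\lambda
\quad\Longrightarrow\quad(x-\xi)\cdot\nu(x)\ge0 .
\end{equation}
Indeed, Taylor's formula gives
$\lambda/2\le\rho(\xi)\le(x-\xi)\cdot\nu(x)+C|x-\xi|^2$. We also use that any
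$y,y'\in\ob$ are joined in $\ob$ by a curve of length at most
\begin{equation}\label{geo}
|y-y'|+C|y-y'|^2 .
\end{equation}
Finally, we write $\langle x\rangle:=(|x|^2+\ep^2)^{1/2}$. In statements about
$u$, balls are intersected with $\ob$.

\section{Emergence and thickness of the transition layers}\label{s:gen}

We fix $\eta$ and $T$. In Subsections \ref{ss:growth}--\ref{ss:thick},
constants depend on $u_0$ only through $M$. They depend on the drift only
through $L$ and bounds for $|b|$ and $|b^\ep-b|/\ep$.

\subsection{Growth of small values}\label{ss:growth}

\begin{lem}[A ball of positivity]\label{l:seed}
There are $c,\beta>0$ with the following property. If $\ep\le t_0\le T$,
$0<a\le1$ and $u(t_0,x_0)\ge a$, then $u(t_1,\cdot)\ge a/4$ on
$B(x_1,ca^\beta\ep)$ for some $t_1\in[t_0-\ep/2,t_0]$ and some $x_1\in\om$ with
$|x_1-x_0|\le\ep$.
\end{lem}

\begin{proof}
Let $p=Ka^{1-m}$, with $K$ large, and $l=a^m/(4p)$. We first find such a point
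$(t_1,x_1)$ with $u(t_1,x_1)\ge a/2$ and $\rho(x_1)\ge l\ep$. If
$\rho(x_0)\ge l\ep$, take $(t_0,x_0)$. Otherwise let $(t_1,x_1)$ maximize
$u^m-\phi$ over $[t_0-\ep/2,t_0]\times\{x\in\ob:\rho\le l\ep\}$, where
\[
\phi=2M^m\Big(\frac{|x-x_0|^2}{\ep^2}+\frac{t_0-t}\ep\Big)+1-e^{p\rho/\ep}.
\]
The maximum is at least $a^m$, and $e^{pl}-1\le a^m/2$. Hence
$u(t_1,x_1)\ge a/2$, $|x_1-x_0|<\ep$ and $t_1>t_0-\ep/2$. The point $x_1$ is
not on $\partial\om$, where we would have $\ep\partial_\nu\phi\ge p-4M^m>0$.
If $0<\rho(x_1)<l\ep$, the equation at $(t_1,x_1)$ gives
\[
-Cp\,a^{1-m}\le\frac{\ep(\phi_t+b^\ep\cdot\n\phi)}{mu^{m-1}}
\le\ep^2\Delta\phi+C\le-p^2+Cp,
\]
which is false for large $K$. Thus $\rho(x_1)=l\ep$. It remains to apply
Theorem \ref{th:holder} to $w(s,z)=u(t_1+l^2\ep s,x_1+l\ep z)$.
\end{proof}

\begin{lem}[Growth]\label{l:growth}
There is $C_0$ such that, if $t_0\ge\ep$, $0<a\le1$ and $\uh(t_0,y_0)\ge a$,
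then
\[
\uh(t,y)\ge1-\eta\quad\text{whenever}\quad
t_0+C_0\big(\ep+\ep|\ln a|+|y-y_0|\big)\le t\le T .
\]
\end{lem}

\begin{proof}
It suffices to treat $|y-y_0|\le\ep$. The general case follows by iterating,
with $a=1/2$, along a curve given by \eqref{geo}.

Take $(t_1,x_1)$ from Lemma \ref{l:seed}, with $x_0=\Phi_{t_0}(y_0)$, and let
$X(t)$ be the trajectory of $b^\ep$ through this point. By Gronwall's lemma,
$|\Phi_t(y)-X(t)|\le R\ep$ for a constant $R$. Let $A_1=\Pi(1-\eta/2)$, and
choose $B,\gamma>0$ with
\[
B(R+1)^2\le A_1-\Pi(1-\eta),\qquad 2NB\le\eta/8,\qquad
2\gamma=\min\big((m-1)\eta/4,\,4B\big).
\]
Define
\[
P=A(t)-B|z|^2,\qquad z=\frac{x-\xi(t)}\ep,\qquad
A(t)=\min\big(A_0e^{\gamma(t-t_1)/\ep},A_1\big),
\]
where $\xi=\iota_\lambda(X)$ and $\lambda(t)=K_0\ep^2A(t)/B$. With
$A_0=c\,a^{\max(m-1,2\beta)}$ and $c$ small, Lemma \ref{l:seed} gives
$P\le\Pi(u)$ at time $t_1$.

Where $P>0$ we have $B|z|^2\le A$, so $\partial_\nu P\le0$ by \eqref{push}.
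Moreover $|b^\ep(t,x)-\dot\xi|\le C\ep(|z|+A)$, and therefore
$\ep(P_t+b^\ep\cdot\n P)\le(\gamma+C\ep)A$. Since $A=P+B|z|^2$,
\[
\MM P\le(\gamma+C\ep)A-4B^2|z|^2-(m-1)\Big(\frac\eta2-2NB-C\ep\Big)P
\le(C\ep-\gamma)A<0 .
\]
Hence $P\le\Pi(u)$ up to time $T$. After a time $C\ep(1+|\ln a|)$ we have
$A=A_1$. Since $|z|\le R+1$ at $x=\Phi_t(y)$, we then have
$P\ge\Pi(1-\eta)$ at that point.
\end{proof}

\begin{lem}[Generation]\label{l:gen}
If $C(\se+\dist(y,S))\le t\le T$, with $C$ large, then $\uh(t,y)\ge1-\eta$.
\end{lem}

\begin{proof}
For $y_0\in S$, put
$\varphi=\exp\big(-\langle x-y_0\rangle/\ep+\tanh(\rho/\ep)\big)$. Then
$\partial_\nu\varphi\le0$ and
$\ep|\n\varphi|+\ep^2|\Delta\varphi|\le C\varphi$. For classical solutions
bounded by $M$, it follows that
$\ep\frac d{dt}\int u\varphi\ge-C\int u\varphi$. By approximation and the
definition of $\se$,
\[
\int_\om u(\ep,\cdot)\varphi\ge c\int_\om u_0\varphi\ge c\,\ep^Ne^{-\se/\ep}.
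\]
So some $x_1$ satisfies
$u(\ep,x_1)e^{-|x_1-y_0|/2\ep}\ge c\,e^{-\se/\ep}$. Consequently
$u(\ep,x_1)\ge c\,e^{-\se/\ep}$ and $|x_1-y_0|\le C\se$. Now apply Lemma
\ref{l:growth}.
\end{proof}

\subsection{Slow propagation of small values}

That small solutions have slowly moving supports is a classical principle
\cite{CaF}. We need a version in which the bound on the solution depends on
time.

\begin{lem}[Displacement of the support]\label{l:slow}
Given $\ell_0>0$, there is $C_1$ with the following property. Let
$\ell:[t_1,t_2]\to(0,\ell_0]$ be smooth and nondecreasing, where
$[t_1,t_2]\subset[0,T]$, and assume that
\[
\varrho:=C_1\Big(\ep+\int_{t_1}^{t_2}\ell\Big)\le\ep^{2/3}.
\]
Suppose that $u(t_1,\cdot)$ is continuous, that $\uh(t_1,\cdot)=0$ on
$\overline B(y,\varrho)$, and that $\Pi(\uh)<\ell^2$ on
$[t_1,t_2]\times\overline B(y,\varrho)$. Then $\uh(\cdot,y)=0$ on $[t_1,t_2]$.
\end{lem}

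\begin{proof}
Let $r'=-K(\ell+r)$ and $r(t_2)=2\ep$, with $K$ to be chosen. For
$j\ge1/\ell(t_1)$, set
\[
P=\ell(t)\zeta(z),\qquad\zeta(z)=\frac{\ln(1+e^{jz})}j,\qquad
z=\frac{\langle x-\xi(t)\rangle-r(t)}\ep,\qquad\xi=\iota_\ep(\Phi_t(y)).
\]
If $C_1$ is large in terms of $K$, the tube $\{z\le\ell_0\}$ lies in
$\Phi_t(\overline B(y,\varrho))$ at each time. Replace $u$ by a positive
classical approximation, so close that in the tube $\Pi(u)<\ell^2$ at all
times and $\Pi(u)<P$ at time $t_1$.

At a first contact point in the tube we have $z<\zeta<\ell$, so the point is
not on $\{z=\ell_0\}$. By \eqref{push}, $\partial_\nu P\ge0$ if it is on
$\partial\om$. The function $\zeta$ satisfies $0<\zeta'<1$ and
$\zeta\zeta''\le\zeta'$. At the contact point we also have
$\zeta\le2\ell\zeta'$, because $\zeta'\ge1/2$ for $z\ge0$ and
$\zeta\le2\zeta'/j$ for $z\le0$. Finally $|b^\ep(t,x)-\dot\xi|\le Cr$ and
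$\ell'\ge0$. Together these give
\[
\MM P\ge\ell\zeta'\,(-r'-Cr-C\ell)>0
\]
for large $K$, contrary to Lemma \ref{l:contact}. Thus $\Pi(u)\le P$ in the
tube, and this passes to the weak solution. At $x=\Phi_t(y)$ we have $z<0$, so
$P\to0$ as $j\to\infty$.
\end{proof}

Take $\ell$ constant with $\ell^2>\Pi(M)$. For each $K$ we obtain $K'$ such
that
\begin{equation}\label{speed}
\uh(t_1,\cdot)=0\text{ a.e.\ on }B(y,K'\ep)\quad\Longrightarrow\quad
\uh(\cdot,y)=0\text{ on }(t_1,t_1+K\ep].
\end{equation}
When $t_1=0$, first replace $u_0$ by a continuous majorant that vanishes on a
slightly smaller ball.

\subsection{Proof of Theorem \ref{th:thick}}\label{ss:thick}

Assertion (i) follows from \eqref{bound}. For (ii), let $K$ be a large
constant. If $\dist(y,S)\le K\ep$, Lemma \ref{l:gen} applies. Suppose then
that $\dist(y,S)>K\ep$ and $\uh(t,y)<1-\eta$. We show that $\uh(\cdot,y)=0$ on
$(0,t_2]$, where $t_2=t-K\ep$.

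The contrapositive of Lemma \ref{l:growth}, with $a=\min(1,\uh(s,y'))$, gives
\begin{equation}\label{past}
\uh(s,y')\le M\exp\Big(1+\frac{|y-y'|}\ep-\frac{t-s}{C_0\ep}\Big)
\qquad\text{for }\ep\le s\le t,\ y'\in\ob .
\end{equation}
Let $\gamma=(m-1)/(2C_0)$ and $\ell(s)=e^{-\gamma(t_2-s)/\ep}$ on $[\ep,t_2]$.
The radius in Lemma \ref{l:slow} is at most $R\ep$, where $R=C_1(1+1/\gamma)$
does not depend on $K$. For large $K$, \eqref{speed} gives $\uh=0$ on
$(0,\ep]\times\overline B(y,R\ep)$, which settles the case $t_2\le\ep$. Also,
\eqref{past} gives $\Pi(\uh)<\ell^2$ on $[\ep,t_2]\times\overline B(y,R\ep)$.
Lemma \ref{l:slow} now proves (ii).

By (ii) and Lemma \ref{l:growth}, there is $C_2$ such that, for
$t\ge2C_2\se$, the inequality $\uh(t-C_2\ep,y')>0$ implies
$\uh(t,\cdot)\ge1-\eta$ on $B(y',\ep)$. If $\uh(t,y)>0$, then \eqref{speed}
provides such a $y'$ within $C\ep$ of $y$. This proves (iii) in a stronger
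form: every point of the support of $u(t,\cdot)$ is within $C\ep$ of a ball of
radius $c\ep$, centred in $\ob$, on which $u(t,\cdot)\ge1-\eta$.

Finally, suppose that the bounds on the drift are uniform in time. The
constants obtained for $T=2$ then serve for the problem restarted at any
integer time $n\ge1$. If the stronger form of (iii) holds at time $n$, the
datum $u(n,\cdot)$ satisfies $\mathfrak m(C\ep)\ge c$. Its generation time is
therefore at most $C\ep$, with $C$ independent of $n$. By induction, all
conclusions hold on $[n+1,n+2]$ with the same constants. To obtain (ii) when
$s\le n$, use the previous step to replace $s$ by $n+\frac12$. \qed

\subsection{Data that vanish like a power}

\begin{lem}[Exact generation time]\label{l:exact}
Under \eqref{power}, there is $M_0$ such that:
\begin{itemize}
\item[(i)] if $\dist(y,\R^N\setminus\om_0)\ge M_0\ep$, then
$\uh(\cdot,y)\ge1-\eta$ on $[t^\ep,T]$;
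\item[(ii)] if $\dist(y,\om_0)\ge M_0\ep$, then $\uh(t^\ep,y)=0$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $X$ be the trajectory of $b^\ep$ with $X(0)=y$, let
$\alpha=\min(1,m-1)$, and put
\[
P=\Pi(a(t))\Big(1-e^{2Lt}\frac{|x-X(t)|^2}{\ep^2}\Big),\qquad
\ep a'=a(1-K\ep-Ka^\alpha),\quad a(0)=c(M_0\ep)^k .
\]
For $M_0\ge2$ and $c$ small, $P\le\Pi(u_0)$ at time $0$. The set $\{P>0\}$
stays away from $\partial\om$. In that set, for large $K$,
\[
\MM P\le(m-1)P\,\big(\ep a'/a+Ca^{m-1}-1+a+C\ep\big)<0 .
\]
Hence $u(t,X(t))\ge a(t)$. Separating variables, we see that $a$ reaches
$(4K)^{-1/\alpha}$ at time $t^\ep-k\ep\ln M_0+O(\ep)$, where the constant in
$O(\ep)$ does not depend on $M_0$. Since $|X(t)-\Phi_t(y)|\le C\ep$, Lemma
\ref{l:growth} gives (i) for large $M_0$.

(ii) By comparison, we may assume that $u_0$ equals the upper bound in
\eqref{power}. For $y'\in\ob\setminus\om_0$, let $\xi=\iota_\ep(\Phi_t(y'))$
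and
\[
P=E+E^2,\qquad E=K\ep^{k(m-1)}
\exp\frac{(m-1)(1+\sqrt\ep)\,t+\gamma\langle x-\xi\rangle}\ep ,
\]
with $0<\gamma\le1\le K$. Where $P\le\Pi(M)$, the function $E$ is bounded and
$\gamma|x-\xi|\le C\ep|\ln\ep|$. There $\partial_\nu P\ge0$ by \eqref{push},
and
\[
\MM P\ge(m-1)\big[(1+\sqrt\ep-C\ep|\ln\ep|)(E+2E^2)-(1+C\ep)(E+E^2)\big]
-C\gamma E^2 .
\]
This is positive if $\gamma$ is small. Since $u_0(x)\le C|x-y'|^k$, we can
then choose $K$ so that $\Pi(u_0)\le P$ at time $0$. Evaluating $\Pi(u)\le P$
at $\Phi_t(y')$, we find a constant $\ell_0$ such that
\[
\Pi(\uh(t,y'))<\ell(t)^2\quad\text{for }t\le t^\ep,\qquad
\ell(t):=\ell_0e^{(m-1)(t-t^\ep)/2\ep}.
\]
As $\int_0^{t^\ep}\ell\le C\ep$, Lemma \ref{l:slow} gives (ii).
\end{proof}

\section{The propagating front}\label{s:front}

\subsection{Materials}

\noindent{\bf The travelling wave.}
The wave $U$ of speed $c^*$ is continuous and solves $(U^m)''+c^*U'+f(U)=0$ in
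distributions on $\R$. It vanishes on $[0,\infty)$. On $(-\infty,0)$ it is
smooth, with $U'<0$ and $U(-\infty)=1$. Moreover $\Pi(U)'\to-c^*$ at $0^-$, and
$-U'/(1-U)$ has a positive limit at $-\infty$; see \cite{ARR} and
\cite[Sections 1--2]{DQZ}. It follows that
\[
f(U)\le C|(U^m)'|,\qquad|zU'|\le CU,\qquad
1-U+|U'|+|U''|\le Ce^{\beta_0z}\ \text{ for }z\le-1,
\]
for some $\beta_0>0$. Put
\[
Z:=2|\ln\ep|/\beta_0,\qquad\delta:=2\ep Z=O(\ep|\ln\ep|).
\]
Let $\zeta$ be a smooth nondecreasing function with $\zeta(z)=z$ for $z\ge0$,
and constant for $z\le-1$. The truncated wave $V(z):=U(\zeta(z+Z)-Z)$ is
nonincreasing, equals $U$ for $z\ge-Z$, and is constant for $z\le-Z-1$. It
satisfies
\begin{equation}\label{V}
|(V^m)''+c^*V'+f(V)|\le\ep V,\qquad f(V)\le C|(V^m)'|+\ep V,\qquad|zV'|\le CV .
\end{equation}

\begin{lem}[Distance functions]\label{l:dist}
Let $\Xi\subset\R^N$ be compact, $d=\dist(\cdot,\Xi)$ and $0<r_1<r_2$. Assume
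that $(x-\xi)\cdot\nu(x)\ge0$ whenever $x\in\partial\om$, $\xi\in\Xi$ and
$|x-\xi|\le r_2$. Then
\[
-\int_\om\n d\cdot\n\phi\le\frac{N-1}{r_1}\int_\om\phi
\]
for every Lipschitz $\phi\ge0$ on $\ob$ with support in $\{r_1<d<r_2\}$.
\end{lem}

\begin{proof}
If $\Xi$ is finite, integrate by parts in the intersection of $\om$ with the
Voronoi cell of each $\xi\in\Xi$. There $\Delta d=(N-1)/d$. The outer normal
derivative of $d$ is nonnegative on the faces of the cell by convexity, and on
$\partial\om$ by assumption. In general, approximate $\Xi$ by finite subsets.
The distances converge uniformly and their gradients weakly.
\end{proof}

\noindent{\bf Paths.}
A \emph{path} is a Lipschitz curve $y(\cdot)$ in $\ob$, and its \emph{speed}
is $|D\Phi_t(y(t))\dot y(t)|$. The curve $\Phi_t(y(t))$ satisfies
\eqref{control} exactly when the speed is at most $c^*$. We have
\begin{equation}\label{flow}
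|D\Phi_t(y)w|\le e^{L|t-s|}|D\Phi_s(y)w|,\qquad
D\Phi_{t+h}=\big(I+hDb(t,\Phi_t)+O(h^2)\big)D\Phi_t .
\end{equation}
By \eqref{geo} and \eqref{flow}, $\min(\tau,T+1)$ is Lipschitz on $\ob$.

\begin{lem}[Delaying a path]\label{l:delay}
Let $\lambda>0$ be small. If a path on $[s_1,s_2]\subset[0,T]$ has speed at
most $e^\lambda c^*$, there is a path on $[s_1+\lambda,s_2+C\lambda]$ with the
same endpoints and speed at most $e^{-\lambda}c^*$.
\end{lem}

\begin{proof}
Extend the path by constants and take $y(t-\lambda_t)$, where
$\lambda_t=\lambda e^{(L+2)t}$. By \eqref{flow}, its speed is at most
$c^*e^{\lambda+L\lambda_t}(1-(L+2)\lambda_t)\le e^{-\lambda}c^*$.
\end{proof}

The next lemma is a case of the interior sphere property of attainable sets
\cite{CF}. We include a short proof.

\begin{lem}[Interior balls]\label{l:ball}
Let $s,t\in[0,T]$, and let $A_s\subset\R^N$ be compact. Let $A_t$ be the set of
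values $\gamma(t)$ of curves in $\R^N$ that satisfy \eqref{control} and
$\gamma(s)\in A_s$. Then every point of $\partial A_t$ lies in a closed ball
of radius $c|t-s|$ contained in $A_t$.
\end{lem}

\begin{proof}
Reversing time if necessary, assume that $s<t$. Let
$\gamma(t)\in\partial A_t$. By Pontryagin's principle, $\dot\gamma=b+c^*e$,
where $e=p/|p|$ and $p\ne0$ solves $\dot p=-(Db)^Tp$ along $\gamma$. Let
$\dot w=Db\,w$ along $\gamma$, so that $p\cdot w$ is constant. The curve
$x(t')=\gamma(t')+\frac{t'-s}{t-s}w(t')$ starts in $A_s$. If $|w(t)|\le t-s$,
it satisfies
\[
|\dot x-b(t',x)|^2=\Big|c^*e+\frac w{t-s}+O(|w|^2)\Big|^2
\le(c^*)^2+\frac{2c^*e\cdot w}{t-s}+\frac{C|w|^2}{(t-s)^2}.
\]
Both $|p|$ and $|w|$ vary by bounded factors. Hence $x$ satisfies
\eqref{control} as soon as $e(t)\cdot w(t)\le-K|w(t)|^2/(t-s)$, with $K$ large.
These vectors $w(t)$ fill a ball of radius $(t-s)/2K$ that contains $0$.
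\end{proof}

\subsection{Sub- and super-solutions}

Barriers of the form $(1\pm q(t))U(\cdot)$ appear in \cite{Bi,HKLM,AL}. The
version below allows a nonsmooth phase, and it can take advantage of curvature
of the favourable sign. Put
\[
\HH\psi:=\psi_t+b\cdot\n\psi+c^*|\n\psi|^2,\qquad\mu:=\tfrac14\min(1,m-1).
\]
On an interval $[t_1,t_2]\subset[0,T]$ we write
$g(t):=\ep+e^{-\mu(t-t_1)/\ep}$, so that $\int g\le C\ep$. The set
$\{|\psi|<\delta\}$ is called the \emph{band}.

\begin{lem}[Barriers for the propagating front]\label{l:wave}
There is $\Lambda>0$ with the following property. Fix a sign $\pm$. Let $\psi$
be Lipschitz on $[t_1,t_2]\times\ob$ with $|\n\psi|\le2$, let $\kappa(t,x)$ be
bounded and measurable, and set $\theta:=\big(\pm(1-|\n\psi|^2)\big)^+$. Assume
that, at each time,
\begin{equation}\label{A}
\pm\int_\om\n\psi\cdot\n\phi\le\int_\om\kappa\phi
\end{equation}
for all Lipschitz $\phi\ge0$ on $\ob$ supported in the band, and that
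\begin{equation}\label{B}
\pm\HH\psi\le L|\psi|-\Lambda\big[g+(\ep\kappa+\Lambda\theta)^+\big]
\quad\text{a.e.\ in the band.}
\end{equation}
Then, according to the sign:
\begin{itemize}
\item[$(+)$] if $u(t_1,\cdot)=0$ a.e.\ in $\{\psi(t_1,\cdot)>-\Lambda\ep\}$,
then $u=0$ in $\{\psi\ge0,\ t>t_1\}$;
\item[$(-)$] if $u(t_1,\cdot)\ge3/4$ a.e.\ in $\{\psi(t_1,\cdot)<0\}$, then
$u\ge1/4$ in $\{\psi\le-\Lambda\ep,\ t>t_1\}$.
\end{itemize}
\end{lem}

For $\psi$ of class $C^{1,1}$ in $x$, \eqref{A} holds if
$\pm\Delta\psi\ge-\kappa$ and $\pm\partial_\nu\psi\le0$ in the band. Until
Section \ref{s:opt}, we shall always have $\theta=0$ in the band.

\begin{proof}
Let $a=1\pm q$ and $q=q_0e^{-\mu(t-t_1)/\ep}+K\ep$, where $q_0=2M$ for the sign
$+$ and $q_0=1/4$ for the sign $-$. We show that $w=aV(\psi/\ep)$ is a
super-solution, respectively a sub-solution. If $U(-\Lambda)\ge1/2$, the
conclusions then follow by comparison.

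We have $1/2\le a\le2M+2$ and $\ep q'\ge-\mu q$. For $0\le s\le1$,
\begin{equation}\label{amp}
\pm\big(a^mf(s)-f(as)\big)=\pm s\big[(a^m-a)(1-s)+(a^2-a)s\big]\ge2\mu qs .
\end{equation}
Let $F,H,G$ be the convolutions of $V,V^m,f(V)$ with a mollifier supported in
$[-1/j,1/j]$. Then $mF'\le H'\le0$, and \eqref{V} gives
\[
|H''+c^*F'+G|\le\ep F,\qquad0\le G\le C|H'|+\ep F,\qquad|zF'|\le CF+|F'| .
\]
Set $w_j=aF(\psi/\ep)$ and $W_j=a^mH(\psi/\ep)$. They converge uniformly to $w$
and $w^m$. For a test function $\varphi\ge0$, \eqref{A} with
$\phi=|H'(\psi/\ep)|\varphi$ gives
\[
\pm\ep^2\int_\om\n W_j\cdot\n\varphi
\ge\int_\om a^m\big(-\ep\kappa|H'|\mp H''|\n\psi|^2\big)\varphi .
\]
Therefore, for a.e.\ $t$,
\[
\pm\int_\om\Big[\big(\ep\partial_tw_j+\ep\n\cdot(w_jb^\ep)-f(w_j)\big)\varphi
+\ep^2\n W_j\cdot\n\varphi\Big]\ge\int_\om(E_1+E_2+E_3)\varphi,
\]
where
\begin{align*}
E_1&=\mp a|F'|\big(\HH\psi+(b^\ep-b)\cdot\n\psi+c^*(a^{m-1}-1)|\n\psi|^2\big),\\
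E_2&=-a^m\big(\ep\kappa|H'|+\theta G\big),\\
E_3&=\ep q'F\pm\big(a^mG-f(aF)\big)-C\ep F .
\end{align*}
The functions $F'$ and $H'$ vanish outside the band. Using \eqref{B}, the bounds
on $zF'$ and $G$, and \eqref{amp}, we get
\begin{align*}
E_1&\ge a|F'|\big(\Lambda g+\Lambda(\ep\kappa+\Lambda\theta)^+-C(q+\ep)\big)
-C\ep F,\\
E_2&\ge-C|F'|\,(\ep\kappa+C\theta)^+-C\ep F,\\
E_3&\ge(\mu q-C\ep)F-o(1).
\end{align*}
Here $C$ does not depend on $K,\Lambda,\psi,\kappa,j$, and $o(1)\to0$ uniformly
as $j\to\infty$. Choose $K$ so that $\mu qF$ absorbs the terms $C\ep F$. Since
$q\le(q_0+K)g$, we can then choose $\Lambda$ so that the terms containing
$|F'|$ have a nonnegative sum. Integrating in time and letting $j\to\infty$
gives the required weak inequality.
\end{proof}

\section{Proofs of Theorems \ref{th:motion} and \ref{th:smooth}}\label{s:proof}

The upper bound $1+\eta$ always follows from \eqref{bound}. By Lemma
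\ref{l:growth}, to prove \eqref{in} it suffices to show that
$\uh(t,y)\ge1/4$ at one time $t$ with $\ep\le t\le\tau(y)+C(r^\ep+\se)$.

\subsection{Proof of Theorem \ref{th:motion} (i)}

Let $h=\ep^{1/3}$, $K_1=4K_0(c^*)^2$ and $\iota=\iota_{K_1h^2}$. By
\eqref{push}, Lemma \ref{l:dist} applies with $r_2=2c^*h$ to every compact
$\Xi\subset\iota(\ob)$. Our barriers are built on balls of radius about
$c^*h$. The drift varies by $O(h)$ across such a ball. We cancel this
variation by shifting the time of the centre by $h$.

\begin{proof}[Proof of \eqref{in}]
Let $\tau(y_*)\le T$ and $\lambda=K_3(h^2+\se)$. The constants $K_2,K_3,K_4$
are chosen large, in this order. Lemma \ref{l:delay} gives a path $y(\cdot)$
of speed at most $e^{-\lambda}c^*$, equal to some $y_0\in S$ for
$t\le t_1:=\lambda$, and to $y_*$ for $t\ge t_*:=\tau(y_*)+C\lambda$. For
$t\ge t_1$, define
\[
\psi=|x-\xi(t)|-r(t),\qquad\xi=\iota(\xi^0),\qquad\xi^0(t)=\Phi_t(y(t-h)),
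\]
\[
r(t_1)=2h^2,\qquad r'=(c^*-K_2h)\mathbf 1_{\{t<t_1+h\}}-\Lambda g .
\]
Then $r=c^*\min(t-t_1,h)+O(h^2)$ and $h^2\le r-\delta<r+\delta\le2c^*h$. By
Lemma \ref{l:dist}, \eqref{A} holds with the sign $-$ and
$\kappa=(N-1)/(r-\delta)$. With $n=(x-\xi)/|x-\xi|$,
\[
\HH\psi=n\cdot(b(t,x)-\dot\xi)-r'+c^* .
\]

For $t<t_1+h$, the point $\xi^0$ follows the flow. In the band we thus have
$\HH\psi\ge\Lambda g+(K_2-C)h$, while $\ep\kappa\le Nh$. This gives \eqref{B}
for large $K_2$.

For $t>t_1+h$, let $J=Db(t,\xi^0)$. By \eqref{flow}, in the band,
\[
\dot\xi=b(t,\xi^0)+(I+hJ)\alpha+O(h^2),\qquad
b(t,x)=b(t,\xi^0)+c^*hJn+O(h^2),
\]
where $\alpha=D\Phi_{t-h}\,\dot y(t-h)$ has norm at most $e^{-\lambda}c^*$.
Since $|(I+hJ)^Tn|=1+h\,n\cdot Jn+O(h^2)$, we obtain
\[
\HH\psi\ge\Lambda g+c^*(1-e^{-\lambda})(1+h\,n\cdot Jn)-Ch^2
\ge\Lambda g+c^*\lambda/4-Ch^2 .
\]
Now $\ep\kappa\le Ch^2$, and $C$ does not depend on $K_3$. So \eqref{B} holds
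for large $K_3$.

At time $t_1$, the set $\{\psi<0\}$ is within $Ch^2$ of $\Phi_{t_1}(y_0)$. For
large $K_3$, Lemma \ref{l:gen} with $\eta=1/4$ gives $u\ge3/4$ there. Thus
Lemma \ref{l:wave} $(-)$ applies. Let $t=t_*+K_4h^2$; we may assume $t\le T$,
as otherwise there is nothing to prove. On $[t-h,t]$ the path moves only during
$[t_1,t_*]$, so
\[
|\Phi_t(y_*)-\xi^0(t)|\le e^{Lh}c^*\big(\min(t-t_1,h)-K_4h^2\big).
\]
For large $K_4$ this gives $\psi(t,\Phi_t(y_*))\le-h^2\le-\Lambda\ep$. Hence
$\uh(t,y_*)\ge1/4$.
\end{proof}

\begin{proof}[Proof of \eqref{out}]
Fix $t_*\in(0,T]$ and $y_*$ with $t_*\le\tau(y_*)-\CC h^2$, and let
$\lambda=K_3h^2$. For $s<t_*$, let $Y_s$ be the set of starting points of paths
on $[s,t_*]$ that end at $y_*$ and have speed at most $e^\lambda c^*$. For
$s\ge t_*$, let $Y_s=\{y_*\}$. These sets are compact, nonincreasing in $s$,
and Lipschitz in $s$ for the Hausdorff distance. On $[0,t_*]$, define
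\[
\psi=r(t)-d(t,x),\qquad d(t,x)=\dist\big(x,\iota(\Phi_t(Y_{t+h}))\big),
\]
\[
r(t_*)=(K_1+2)h^2,\qquad-r'=(c^*+K_2h)\mathbf 1_{\{t>t_*-h\}}+\Lambda g .
\]
Then $\psi$ is Lipschitz, $r=c^*\min(t_*-t,h)+O(h^2)$, and
$\psi(t_*,\Phi_{t_*}(y_*))\ge0$. So it suffices to check the hypotheses of
Lemma \ref{l:wave} $(+)$. Lemma \ref{l:dist} gives \eqref{A} with
$\kappa=(N-1)/(r-\delta)$.

For $t>t_*-h$, $d$ is the distance to the single point $\iota(\Phi_t(y_*))$.
As before, \eqref{B} holds for large $K_2$.

Let $(t,x)$ be a point of differentiability in the band, with $0<t<t_*-h$. Let
$\xi=\iota(\xi^0)$ realize $d(t,x)$, where $\xi^0=\Phi_t(y)$ and
$y\in Y_{t+h}$. Put $n=\n d=(x-\xi)/|x-\xi|$ and $J=Db(t,\xi^0)$. Then
$x-\xi^0=c^*hn+O(h^2)$. If $\xi^0\in\om$, let $e=n$. If $\xi^0\in\partial\om$,
then $\rho(x)\ge0$ implies $n\cdot\n\rho(\xi^0)\ge-Ch$, and we choose a unit
vector $e$ with $|e-n|\le Ch$ and $e\cdot\n\rho(\xi^0)>0$. In both cases
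$e\cdot n\ge1-Ch^2$.

Let $w=D\Phi_t(y)^{-1}e$. By \eqref{flow},
\[
\beta:=\frac{e^{\lambda/2}c^*}{|D\Phi_{t+h}(y)w|}
=e^{\lambda/2}c^*\big(1-h\,n\cdot Jn+O(h^2)\big).
\]
For small $s>0$, the segment from $y+s\beta w$ to $y$ lies in $\ob$. Traversed
during $[t+h-s,t+h]$, it has speed less than $e^\lambda c^*$. Hence
$y+s\beta w\in Y_{t+h-s}$, and
\[
d(t-s,x)\le\big|x-\iota(\Phi_{t-s}(y+s\beta w))\big|,
\]
with equality at $s=0$. Differentiating at $s=0$ gives
$d_t\ge\beta\,e\cdot n-b(t,\xi^0)\cdot n-Ch^2$. Consequently
\[
\HH\psi\le-\Lambda g-\beta\,e\cdot n-c^*h\,n\cdot Jn+c^*+Ch^2
\le-\Lambda g-c^*\lambda/4+Ch^2 .
\]
Since $\ep\kappa\le Ch^2$, \eqref{B} holds for large $K_3$.

It remains to show that $\psi(0,\cdot)\le-\Lambda\ep$ on $S$. Let
$h'=\min(h,t_*)$. If this fails, there are $y_0\in S$ and $y\in Y_h=Y_{h'}$
with $|y-y_0|\le c^*h'+Ch^2$. By \eqref{geo} and \eqref{flow},
$\tau(y)\le h'+Ch^2\le h'+\lambda$, for large $K_3$. Apply Lemma
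\ref{l:delay} to a path from $y$ to $y_*$ on $[h',t_*]$. We obtain
$\tau(y_*)\le t_*+C\lambda$, which is impossible if $\CC$ is large.
\end{proof}

\subsection{Proof of Theorem \ref{th:motion} (ii)}

Since $R_T\subset\om$, no curve in $\R^N$ that starts from $S$ at time $0$ and
satisfies \eqref{control} meets $\partial\om$ by time $T$. Also $\tau\ge T+c$
near $\partial\om$, so part (i) shows that $u=0$ there up to time $T$. Extended
by zero, $u$ therefore solves $\Pe$ in a large ball. We apply Lemma
\ref{l:wave} in this ball, taken so large that the bands below do not meet its
boundary.

Let $A_t$ be as in Lemma \ref{l:ball}, and $d(t,x)=\dist(x,A_t)$. Outside
$A_t$, the function $d+c|t-s|$ is the distance to the set of centres of the
balls of radius $c|t-s|$ contained in $A_t$. If $r(t)\ge2\delta$, Lemma
\ref{l:dist} shows that
\[
\psi=\pm(r(t)-d)\quad\text{satisfies \eqref{A} with}\quad
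\kappa(t)=\frac{N-1}{c|t-s|+\delta}.
\]
Let $r$ solve $-r'=Lr+\Lambda(g+\ep\kappa)$, with $r=2\delta$ at the final
time. Since $\int\ep\kappa\le C\ep|\ln\ep|$, we have $2\delta\le r\le C\delta$.

To prove \eqref{in}, take the sign $-$, the interval $[s,T]$ with
$s=K(\se+\delta)$, and $A_s=\Phi_s(S)$. Follow backwards a curve that ends at
a point of $A_t$ nearest to $x$. This gives $d_t+b\cdot\n d\ge-c^*-Ld$ a.e.\
in $\{d>0\}$, and \eqref{B} follows because $d\le r+|\psi|$. For large $K$,
Lemma \ref{l:gen} gives the initial condition. Thus $u\ge1/4$ on $A_t$. By
Lemma \ref{l:delay} with $\lambda=s$, we have $\Phi_t(y)\in A_t$ as soon as
$t\ge\tau(y)+Cs$.

To prove \eqref{out} at $(t_*,y_*)$, take the sign $+$, the interval
$[0,t_*]$, $s=t_*$ and $A_s=\{\Phi_{t_*}(y_*)\}$. A curve issued from a point
of $A_t$ nearest to $x$ can be continued backwards with velocity
$b-c^*\n d(t,x)$. This gives $d_t+b\cdot\n d\ge c^*-Ld$ a.e.\ in $\{d>0\}$,
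and hence \eqref{B}. If the initial condition failed, a point of $A_0$ would
lie within $C\delta$ of some $y_0\in S$. Using the same control $\dot\gamma-b$
from $y_0$, we would reach a point of $R_{t_*}$ within $C\delta$ of
$\Phi_{t_*}(y_*)$. Then $\tau(y_*)\le t_*+C\delta$, which is excluded for large
$\CC$. Hence $\uh(t_*,y_*)=0$. \qed

\subsection{Proof of Theorem \ref{th:smooth}}

In a fixed neighbourhood of the front we have $|\n d^\ep|=1$ and
$|\Delta d^\ep|\le\kappa$ for a constant $\kappa$. There \eqref{law} gives
$|\HH d^\ep|\le L|d^\ep|$. On $[t^\ep,T]$, take
\[
\psi=d^\ep\mp r(t),\qquad r'=Lr+\Lambda(g+\ep\kappa),\qquad r(t^\ep)=K\ep .
\]
Then $r\le C\ep$, and \eqref{A} and \eqref{B} hold with the sign $\pm$. For
large $K$, Lemma \ref{l:exact} with $\eta=1/4$ gives both initial conditions of
Lemma \ref{l:wave}. Hence $u=0$ where $d^\ep\ge C\ep$, and $u\ge1/4$ where
$d^\ep\le-C\ep$.

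Finally, let $d^\ep(t,\Phi_t(y))\le-\CC\ep$ and $s=\max(t^\ep,t-3C_0\ep)$. Then
$d^\ep(s,\Phi_s(y))\le-(\CC-C)\ep$. For large $\CC$ we obtain
$\uh(t,y)\ge1-\eta$, from Lemma \ref{l:exact} (i) if $s=t^\ep$, and from Lemma
\ref{l:growth} with $a=1/4$ otherwise. \qed

\section{Proof of Theorem \ref{th:opt}}\label{s:opt}

We now use Lemma \ref{l:wave} with $\kappa<0$ and $\theta>0$. Throughout,
$\gamma>0$ is a small constant.

\subsection{A closing hole}

Here $\tau(0)=1/c^*$. At time $t_1=k\ep|\ln\ep|$ we have $u\ge3/4$ on
$\{1+M_0\ep\le|x|\le3/2\}$. This follows from Lemma \ref{l:exact} if $k>0$, and
is clear if $k=0$. As long as $\bar r(t):=1-c^*(t-t_1)$ is nonnegative, set
\[
\psi=\max\big\{s(t)(r_1(t)-|x|),\ |x|-r_2(t)\big\},\qquad
s=1+\frac{\gamma\ep}{\bar r+\sqrt\ep},
\]
\[
r_1'=-c^*s+\Lambda g,\quad r_1(t_1)=1+M_0\ep,\qquad
r_2'=-\Lambda g,\quad r_2(t_1)=3/2 .
\]
Integration gives
\begin{equation}\label{hole}
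r_1\le\bar r+C\ep-\gamma\ep\ln\frac{1+\sqrt\ep}{\bar r+\sqrt\ep}.
\end{equation}
We check \eqref{A} and \eqref{B} with the sign $-$. The band has two separate
parts. In the outer part, $\HH\psi=\Lambda g+c^*$ and $\theta=0$, and we take
$\kappa=N$. In the inner part, $|x|\le\bar r+\sqrt\ep$. Hence, in
distributions,
\[
\Delta\psi=-\frac{s(N-1)}{|x|}\le\kappa:=-\frac1{\bar r+\sqrt\ep}.
\]
There $\theta=s^2-1\le3\gamma\ep|\kappa|$, so $\ep\kappa+\Lambda\theta\le0$ for
small $\gamma$. Moreover $\HH\psi=\Lambda g+(s'/s)\psi$, with
$0\le s'\le\gamma c^*\le L$. Thus Lemma \ref{l:wave} $(-)$ applies.

When $\bar r=\frac\gamma4\ep|\ln\ep|$, \eqref{hole} gives
$r_1\le-\frac\gamma4\ep|\ln\ep|+C\ep\le-\Lambda\ep$, so $u(t,0)\ge1/4$. This
proves (i) with $c=\gamma/(4c^*)$. \qed

\subsection{A front creeping around a ball}

We work in the half-plane of $X=(X_1,X_2)=(|x'|,x_N)$. Let
\[
h=\ep^{1/3},\qquad\vartheta=\gamma h^2,\qquad\omega=c^*(1-\vartheta/2),\qquad
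t_*=(\pi/4-6\delta)/\omega .
\]
For $0\le t\le t_*$, let $\xi(t)$ be the point $(1,-h)$ rotated
counterclockwise by the angle $\omega t$. Put $e=\xi/|\xi|$, $p=X\cdot e$ and
$q=X\cdot e^\perp$, where $\perp$ is the rotation by $\pi/2$. Define
\[
d=\max\big\{h/2,\ \dist(X,\{s\xi:s\ge1\})\big\}\ \text{ if }q\ge0,\qquad
d=h/2\ \text{ if }q\le0 .
\]
A point of $\ob$ with $q=0$ has $p\ge1$, so it is within $h^2$ of the ray.
Thus $d$ is Lipschitz on $[0,t_*]\times\ob$. We apply Lemma \ref{l:wave} $(+)$
to
\[
\psi=(1-\vartheta)(d-r(t)),\qquad r(t)=h+2\delta+2\Lambda\int_0^tg\le h+3\delta .
\]
In the band, $h<d<h+5\delta$, $q>0$, $X_1\ge1/2$, and $d$ is $C^{1,1}$ in $x$.
Also $\theta\le2\gamma h^2$ and
\[
\HH\psi=(1-\vartheta)\big(d_t+c^*(1-\vartheta)-2\Lambda g\big).
\]

\emph{The flat part $p\ge|\xi|$.} Here $d=q$ and
$d_t=-\omega p\le-\omega\sqrt{1+h^2}$, so $\HH\psi\le-\Lambda g-c^*h^2/4$. The
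Laplacian of $\psi$ in $\R^N$ is bounded, and we take $\kappa=C$. Then
\eqref{B} holds for small $\gamma$. The outer sphere meets the band only in
this part, and on it $3\,\partial_\nu d=q-e^\perp\cdot(0,1)<0$.

\emph{The curved part $p<|\xi|$.} Here $X=\xi+d\,n$, with $|n|=1$ and
$\xi\cdot n\le0<\xi^\perp\cdot n$. From $|X|\ge1$, $|\xi|^2=1+h^2$ and $d>h$,
we get
\[
-\xi\cdot n\le\frac{h^2+d^2}{2d}\le d .
\]
This has two consequences. First, $X\cdot n\ge0$. So $\partial_\nu d\le0$ on
the inner sphere, which meets the band only in this part. Second,
$(\xi^\perp\cdot n)^2\ge1+h^2-d^2\ge1-\ep$. So
$d_t=-\omega\,\xi^\perp\cdot n\le-\omega(1-\ep)$, and $\HH\psi\le-\Lambda g$.
Since $\Delta d\ge1/d-C$, we can take $\kappa=-1/(2h)$. Then
$\ep\kappa+\Lambda\theta\le(2\Lambda\gamma-\frac12)h^2\le0$ for small $\gamma$.
We have now checked \eqref{A} and \eqref{B} in the whole band.

\emph{The initial condition.} Let $t=0$, and consider a point of $S$ with
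$q\ge0$. Then $-h\le X_2\le0$ and $0\le1-X_1\le X_2^2$, so
$|X-\xi|\le X_2^2+h-|X_2|\le h$. Hence $d\le h$ and
$\psi\le-\delta\le-\Lambda\ep$ on all of $S$.

Lemma \ref{l:wave} gives $u=0$ wherever $d\ge r$. At time $t_*$, rotate the
picture by $-\omega t_*$. Then $\xi=(1,-h)$, and the point $y$ of the theorem
becomes $(\cos6\delta,\sin6\delta)$. It has $q>0$ and $p<|\xi|$, so
$d\ge h+\sin6\delta\ge r$. Therefore $u(t_*,y)=0$.

On the other hand, $S$ contains the equator of the unit sphere, so
$\tau(y)\le\pi/(4c^*)$. Since $\delta=o(h^2)$, we have
$t_*\ge\pi/(4c^*)+c\,\ep^{2/3}$. This proves (ii). \qed

\end{document}
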